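\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Independent Q-Learning Converges in Generic\\ Identical-Interest Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The procedures known to reach stationary Nash equilibria in identical-interest stochastic games either observe the actions of the other players, as fictitious play does, or rely on devices such as exploration phases, inertia, or a policy learned separately from its values. We prove that, for almost every payoff function, ordinary Q-learning is enough. In an ergodic identical-interest discounted stochastic game with any number of players, let each player run $\eps$-greedy Q-learning on its own actions, from an arbitrary table, with a common decreasing step size and a small exploration rate. Then the greedy profile is almost surely constant after a finite time, and it is a pure stationary Nash equilibrium. This time has a stretched-exponential tail, and every pure stationary equilibrium is the limit with positive probability. With a small constant step size $\alpha$, an equilibrium is reached within $O(1/(\alpha\eps))$ stages and kept for a stretched-exponential time. The proof shows that exploration resolves miscoordination before it can lower the estimates, so that after a transient the players carry out policy improvement without any protocol for doing so.
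\end{abstract}

\section{Introduction}

Q-learning \citep{watkins} is the standard model-free procedure for Markov decision processes. The learner keeps one number for each state and action and usually plays an action with the largest number. It then moves that number towards the payoff received plus the best number at the next state. The simplest way to use it with several players is to let each of them run it alone, as if the others were part of the environment. This is \emph{independent Q-learning} \citep{tan}, a basic method of cooperative multiagent reinforcement learning.

The convergence proof for one player does not apply, because the environment of each player changes while the others learn. When interests conflict the procedure can indeed fail, even in the prisoner's dilemma \citep{wunder,banchio}. For common payoffs, \citet{claus} asserted convergence to equilibrium in repeated games, with an informal argument. \citet{arslan} pointed out that no analysis was available in stochastic games, and \citet{bl1} asked what happens when every player uses simple Q-learning.

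Does independent Q-learning converge to a stationary Nash equilibrium when the players have identical interests?

The difficulty is miscoordination. Two players may each find a better action and adopt it at the same stage, although the two changes together are harmful. The low payoffs that follow reduce everybody's estimates. Actions with outdated estimates then become greedy, and the damage spreads to other states through the continuation payoffs. The mean dynamics is discontinuous exactly where this happens, and the common payoff is not monotone along it.

Existing convergence theorems avoid the difficulty by changing the procedure. In the fictitious play of \citet{bl1} and the model-free smooth fictitious play of \citet{bl2}, players respond to empirical frequencies, so they must observe each other's actions. The second paper lists as open problems the removal of this assumption, convergence of the last iterate, convergence to exact equilibria, and rates. Without observation of actions, \citet{arslan} freeze the policies during long exploration phases and add inertia. \citet{maheshwari} and \citet{donmez} reach approximate equilibria with actor-critic schemes on two and three timescales. For the unmodified procedure, the results we know are local or concern particular games (Section~\ref{sec:related}).

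We give a positive answer for generic games. For these identical-interest games it also settles the four problems just mentioned, with the plainest procedure available.

\paragraph{Contributions}
\begin{itemize}
\item In every ergodic identical-interest stochastic game outside a finite union of hyperplanes of payoff functions, independent $\eps$-greedy Q-learning converges globally. Its greedy profile is almost surely an exact pure stationary Nash equilibrium after finitely many stages. The exploration rate may be a small constant or may vanish slowly.
\item We bound the tail of the convergence time and show that the possible limits are exactly the pure stationary equilibria.
\item We prove a finite-time version for constant step size and constant exploration rate, the form in which the procedure is commonly run.
\end{itemize}

\paragraph{Outline} Section~\ref{sec:prelim} defines the games. Section~\ref{sec:iql} describes the procedure and states the main theorems. Section~\ref{sec:dyn} states the finite-time result behind them and sketches its proof. Section~\ref{sec:related} discusses related work. The appendices contain the complete proofs.

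\section{Preliminaries}\label{sec:prelim}

\paragraph{Stochastic games} An identical-interest stochastic game $G$ has a finite set $S$ of states, a finite set $I$ of players and finite action sets $A^i$, each with at least two elements. Let $A=\prod_i A^i$. When the profile $a\in A$ is played at state $s$, every player earns $r_s(a)\in[0,1]$ in expectation, and the next state is $s'$ with probability $P_{ss'}(a)$. Players maximize the expectation of $(1-\delta)\sum_n\delta^n r_{s_n}(a_n)$, where $\delta\in(0,1)$. A pure stationary profile is an element $\pi$ of $A^S$. The game is \emph{ergodic} if every such profile induces an irreducible Markov chain on $S$.

\paragraph{Auxiliary game} As in \citet{shapley}, a vector $u\in\mathbb R^S$ of continuation payoffs defines at each state a one-shot game with common payoff
\[
f_s(u,a)=(1-\delta)r_s(a)+\delta\sum_{s'}P_{ss'}(a)u_{s'} .
\]
The value $v^\pi\in[0,1]^S$ of $\pi$ is the unique solution of $v_s=f_s(v,\pi_s)$, $s\in S$. Let $\V=\{v^\pi:\pi\in A^S\}$ and
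\[
D_s(u,a)=f_s(u,a)-u_s,\qquad Z_s(v)=\{a\in A: D_s(v,a)=0\}.
\]

\paragraph{Equilibria} By the one-shot deviation principle, $\pi$ is a stationary Nash equilibrium from every initial state if and only if $D_s(v^\pi,(b,\pi^{-i}_s))\le0$ for all $s$, $i$ and $b\in A^i$. Below, \emph{equilibrium} always means such a pure stationary profile.

\begin{definition}
The game is \emph{regular} if, whenever $v\in\V$ and $Z_s(v)$ has several elements, every $a\in Z_s(v)$ satisfies $D_s(v,(b,a^{-i}))<0$ for all $i$ and all $b\ne a^i$.
\end{definition}

With one state, this says that two profiles have the same payoff only if both are strict equilibria. Several equally good equilibria are therefore allowed.

\begin{remark}
For any $P$ and $\delta$, the game is regular for all $r$ outside a finite union of hyperplanes. Indeed, let $a\ne\pi_s$. The vector $v^\pi$ is linear in $r$ and does not involve $r_s(a)$. So $D_s(v^\pi,a)$ is a linear form in $r$ in which $r_s(a)$ has coefficient $1-\delta$. If none of these forms vanishes, each $Z_s(v)$ is a singleton.
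\end{remark}

\section{Independent Q-Learning in Stochastic Games (Discrete-Time Algorithm)}\label{sec:iql}

\paragraph{Information} Player $i$ observes the states, its own actions and its own rewards $R^i_n\in[0,1]$. Let $\F_n$ contain everything that happens before the actions of stage $n$ are drawn, including $s_n$. Given $\F_n$ and $a_n$, the next state has law $P_{s_n\cdot}(a_n)$ and $R^i_n$ has mean $r_{s_n}(a_n)$. The noise may depend on the past and may be correlated in any way across players and with the next state.

\paragraph{The procedure} Player $i$ keeps a table $q^i_n\in[0,1]^{S\times A^i}$, with $q^i_0$ arbitrary. Let $u^i_n(s)=\max_b q^i_n(s,b)$, and let the \emph{greedy action} $g^i_n(s)$ be any $\F_n$-measurable maximizer. The greedy profile is $g_n\in A^S$. At stage $n$ the players draw their actions independently and update one entry each:
\begin{equation}\label{eq:iql}\tag{IQL}
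\left\{
\begin{aligned}
& a^i_n=g^i_n(s_n)\text{ with probability }1-\eps_n,\quad a^i_n\text{ is uniform on }A^i\text{ otherwise},\\
& q^i_{n+1}(s_n,a^i_n)=(1-\alpha_n)\,q^i_n(s_n,a^i_n)+\alpha_n\big((1-\delta)R^i_n+\delta u^i_n(s_{n+1})\big).
\end{aligned}
\right.
\end{equation}

\paragraph{Update rates} Given positive constants $\eps^\star$ and $\kappa$, consider the hypothesis
\begin{equation}\label{eq:H}\tag{H1}
\begin{gathered}
\alpha_n=\bar\alpha\,(n+\bar n)^{-\rho}\le1\quad\text{with }\bar\alpha,\bar n>0\text{ and }\rho\in(1/2,1],\\
\eps_n\text{ is nonincreasing},\qquad \lim_n\eps_n<\eps^\star,\qquad \liminf_n\, n^{\kappa(1-\rho)}\eps_n>0 .
\end{gathered}
\end{equation}
It allows any constant exploration rate below $\eps^\star$. If $\rho<1$, it also allows $\eps_n=1/\log(n+3)$, whatever $\eps^\star$ and $\kappa$ are. That schedule therefore works in all regular ergodic games at once.

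\begin{theorem}[Convergence in identical-interest ergodic games]\label{thm:main}
For every regular ergodic identical-interest stochastic game $G$ there are $\eps^\star,\kappa,C>0$ with the following property. Suppose that all players follow \eqref{eq:iql}, from any initial tables, and that \eqref{eq:H} holds.
\begin{enumerate}[label=(\roman*)]
\item Almost surely there are an equilibrium $\pi$ and a time $N$ such that $g_n=\pi$ for all $n\ge N$. The least such $N$ satisfies $\Prob(N>n)\le\exp(-n^{1/10})$ for all large $n$.
\item Almost surely, $\limsup_n|q^i_n(s,b)-f_s(v^\pi,(b,\pi^{-i}_s))|\le C\lim_n\eps_n$ for all $i,s,b$.
\item Every equilibrium of $G$ is the limit $\pi$ with positive probability.
\end{enumerate}
\end{theorem}

When $\eps_n\to0$, the mixed strategies actually played thus converge to a single exact equilibrium, and each table converges to the true action values against it. Part (iii) shows that convergence to an optimal profile cannot be guaranteed.

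\begin{theorem}[Constant update rates]\label{thm:const}
For every regular ergodic identical-interest stochastic game $G$ there are $\eps^\star,\kappa,\alpha^\star,C>0$ with the following property. Suppose that all players follow \eqref{eq:iql}, from any initial tables, with $\alpha_n=\alpha\le\alpha^\star$ and $\eps_n=\eps\in[\alpha^\kappa,\eps^\star]$.
\begin{enumerate}[label=(\roman*)]
\item For each $n\ge C/(\alpha\eps)$, the profile $g_n$ is an equilibrium with probability at least $1-\exp(-\alpha^{-1/5})$.
\item With probability at least $1-\exp(-\alpha^{-1/6})$, it is the same equilibrium at all times $n$ with $C/(\alpha\eps)\le n\le\exp(\alpha^{-1/6})$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Appendix~\ref{app:main}. The order $1/(\alpha\eps)$ is the time needed to move the entry of a non-greedy action by a constant amount.

\begin{remark}
The procedure commutes with an increasing affine change of one player's rewards and table. The theorems therefore extend to any bounded rewards and initial tables, with constants that depend on the bound. They also extend to team games, in which payoffs differ by constants.
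\end{remark}

\begin{remark}
The step size depends on the stage and is the same for all players. This is used in the proof. Step sizes based on the number of visits to each state-action pair are not covered.
\end{remark}

\section{Miscoordination and Policy Improvement (Finite-Time Dynamics)}\label{sec:dyn}

\paragraph{Two clocks} An interval $J=[m,m']$ is a set of times, and sums over $J$ run over the stages $m\le n<m'$. Its \emph{duration} and its \emph{exploration length} are
\[
\tau(J)=\sum_J\alpha_n,\qquad \sigma(J)=\sum_J\alpha_n\eps_n .
\]
Greedy entries move on the scale of $\tau$, and the other entries on the scale of $\sigma$.

\paragraph{Settled tables} An \emph{alternative} to $\pi$ is an action $b\ne\pi^i_s$ of a player $i$ at a state $s$. It is \emph{good} if $D_s(v^\pi,(b,\pi^{-i}_s))>0$ and \emph{bad} if this number is negative. In a regular game every alternative is good or bad, and $\pi$ is an equilibrium if and only if all are bad.

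\begin{definition}
Fix $0<\eta<\nu$. A time $n$ is a \emph{rest time} for $\pi$ if
\[
v^\pi_s-\eta\le q^i_n(s,\pi^i_s)\le u^i_n(s)\le v^\pi_s+\eta\qquad\text{for all }i,s .
\]
It is \emph{settled} for $\pi$ if moreover $q^i_n(s,b)\le v^\pi_s-\nu$ for every bad alternative.
\end{definition}

If $n$ is settled for an equilibrium $\pi$, then $g_n=\pi$.

\begin{theorem}\label{thm:window}
For every regular ergodic identical-interest game there are positive constants $C^\star,\nu,\eta,\eps^\star$, and for every $\Lambda\ge1$ constants $\kappa\in(0,1/4]$ and $\alpha^\star>0$, with the following property. Call \emph{window} a deterministic interval $[m_0,m_1]$ on which $\alpha_n$ and $\eps_n$ are nonincreasing and, with $\alpha=\alpha_{m_0}$,
\[
\alpha/\Lambda\le\alpha_n\le\alpha\le\alpha^\star,\qquad \alpha^\kappa\le\eps_n\le\eps^\star,\qquad C^\star\le\sigma([m_0,m_1])\le C^\star+1 .
\]
For every window, with probability at least $1-\exp(-\alpha^{-1/5})$ given $\F_{m_0}$, both of the following hold.
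\begin{enumerate}[label=(\roman*)]
\item The time $m_1$ is settled for an equilibrium.
\item If $m_0$ is settled for an equilibrium $\pi$, then $g_n=\pi$ throughout the window and $m_1$ is settled for $\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}[Sketch of the proof of Theorem~\ref{thm:window}]
Call \emph{floor} the second largest entry of a player at a state. Greedy updates never raise a floor. The total amount by which they lower the non-greedy entries is therefore bounded by a constant plus what exploration puts back. Hence there are long intervals on which the floors hardly move.

On such an interval all players have nearly the same continuation payoffs, because they average the same payoffs with the same step size. A greedy action can change only when a continuation payoff touches a floor. We deduce that the oscillation of the continuation payoffs contracts by the factor $\delta$, so they become nearly constant. This leads to a rest time. Exploration then lowers the bad alternatives, and the tables settle.

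From a settled time, the good alternatives rise until they compete with $\pi$, possibly for several players at once. During the resulting miscoordination, the entries of $\pi$ stay within $O(\alpha)$ of the top at a fixed fraction of the stages. At each such stage, a bounded run of explorations can install a unilateral improvement. It then raises the greedy entry of \emph{every} player, so it stays in place. Since $\alpha$ is small relative to $\eps$, this happens before the estimates have dropped noticeably. The gain spreads to all states by ergodicity, and the tables settle at a profile of strictly larger value. There are finitely many values, so the process ends at an equilibrium. The full proof is in Appendices~\ref{app:prob} and~\ref{app:det}.
\end{proof}

\section{More on the Related Works}\label{sec:related}

\paragraph{Independent Q-learning} With one player, convergence is due to \citet{watkins} and \citet{tsitsiklis}. In repeated games, \citet{collins} prove convergence for two-player zero-sum and partnership games. They use a variant with smooth responses, in which each update is divided by the probability of the action. \citet{sarin} study greedy updating without exploration for one decision maker. The unequal speeds and the sliding motions of $\eps$-greedy learners are analyzed by \citet{wunder} and \citet{banchio}. \citet{bertrand} treat the iterated prisoner's dilemma for specific initializations. \citet{askenazi} and \citet{geng} prove local results near strict equilibria. Our stability statement, Theorem~\ref{thm:window}(ii), is of this local kind. The new part is global convergence.

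\paragraph{Modified Q-learning for teams} \citet{lauer} use optimistic updates in deterministic environments. The exploration phases of \citet{arslan} need not be synchronized \citep{yongacoglu}, and these two procedures cover the larger class of weakly acyclic games. The idea that random delays turn simultaneous moves into unilateral improvements comes from that literature; see \citet{young} and \citet{marden}. There, the delays and the comparison with a baseline are built into the rule. Here we have to derive them from the Q-learning update.

\paragraph{Fictitious play and actor-critic algorithms} Fictitious play in stochastic games was developed by \citet{leslie}, \citet{sayinfp} and \citet{bl1,bl2}. The last two papers show that the continuation payoffs are almost increasing in identical-interest games. Our improvement step is an analogue of that fact and of policy iteration \citep{howard}. The closest payoff-based results are those of \citet{maheshwari} and \citet{donmez}. They need no genericity, but they assume that all transition probabilities are positive and they yield approximate equilibria. Policy gradient methods are studied by \citet{leonardos}.

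\paragraph{Zero-sum games} Equilibria are then typically mixed, so greedy profiles cannot converge to them. Payoff-based procedures for this class are given by \citet{sayinq}, \citet{cai} and \citet{chen}.

\section{Conclusion}

Independent $\eps$-greedy Q-learning converges to a pure stationary Nash equilibrium in generic ergodic identical-interest stochastic games. Three questions remain.

First, our proof does not cover games with payoff ties outside strict equilibria. The assertion of \citet{claus} for such games, and for Boltzmann exploration, is not settled here.

Second, the common step size is what keeps the continuation payoffs of the players together during the transient. We do not know whether convergence survives when step sizes differ across players or depend on visit counts.

Third, the constant $C^\star$ is explicit, but the thresholds $\eps^\star$, $\kappa$ and $\alpha^\star$ given by the proof are very small. It would be useful to know whether the single-player conditions $\sum\alpha_n\eps_n=\infty$ and $\sum\alpha_n^2<\infty$ suffice when $\eps_n\to0$.

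\appendix

\section{Probabilistic estimates on a window}\label{app:prob}

This appendix defines an event of high probability. Appendix~\ref{app:det} then argues pathwise on that event. In both, a window is fixed and all intervals lie in it.

\subsection{Constants and conventions}

Norms are sup norms. The constants hidden in $O(\cdot)$, and the constant $c>0$, depend on $G$ only. A \emph{visit} to $s$ is a stage with $s_n=s$. The \emph{weight} of a set of stages is the sum of $\alpha_n$ over it, and $w_n(s)=\alpha_n\one\{s_n=s\}$. Entries stay in $[0,1]$, so at stage $n$ one entry per player moves, by at most $\alpha_n$.

Let $\Delta\in(0,1]$ be a lower bound on all nonzero numbers of the form $|D_s(v,a)|$ or $|v_s-v'_s|$ with $v,v'\in\V$. Relative to $v\in\V$ and $s$, a profile $a\notin Z_s(v)$ is \emph{good} if $D_s(v,a)\ge\Delta$ and \emph{bad} if $D_s(v,a)\le-\Delta$. Let $\theta=1/\max_i|A^i|$, and let $p$ be the smallest positive transition probability.

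Fix $s$. Starting from $\{s\}$, repeatedly add every state from which all profiles lead to the current set with positive probability. This exhausts $S$, since otherwise the remaining states would be closed under some pure stationary profile. Whatever the players do, $s$ is thus reached within $|S|$ stages with probability at least $p^{|S|}$. So the maximal expected time $h_s(x)$ to reach $s$ from $x$ is finite, with $h_s(s)=0$. Let $H=1+\max_{s,x}h_s(x)$ and $\mu=1/H$. Dynamic programming gives, for any way of choosing the actions,
\begin{equation}\label{eq:hit}
\E[h_s(s_{n+1})\mid\F_n]-h_s(s_n)\le-1+H\one\{s_n=s\}.
\end{equation}
We set
\[
C_0=\frac{\log(4/\Delta)}{\theta\mu},\qquad C^\star=1+|\V|(C_0+1).
\]

The other parameters are chosen in the following order.
\begin{enumerate}
\item The constants $L\ge1$ (Lemma~\ref{lem:off}) and $\lambda,\nu$ (Lemma~\ref{lem:settle}), which depend on $G$ only.
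\item The accuracy $\eta$, and then $\gamma,T,\lambda_1$ from Lemma~\ref{lem:rest}.
\item A noise level $\zeta$. We put $\eps^\star=\zeta$.
\item Given $\Lambda$, the numbers $k$ and $\kappa$ from Lemma~\ref{lem:seize}, and finally $\alpha^\star$.
\end{enumerate}
Each of $\eta,\zeta,\alpha^\star$ is taken small enough in terms of everything chosen before it. In particular $(k+L)\alpha\le\zeta\le\eta$ and $|I|\zeta\le\gamma/8$. When we cut an interval into pieces of prescribed duration or exploration length, the rounding errors vanish with $\alpha^\star$ and are not displayed.

\subsection{Martingale terms}

When a greedy entry falls below another entry, the maximum falls by less than the entry does. We call the difference the \emph{lift}:
\[
\ell^i_n(s)=\one\{s_n=s,\ a^i_n=g^i_n(s)\}\,\big(u^i_{n+1}(s)-q^i_{n+1}(s,a^i_n)\big)\in[0,\alpha_n].
\]
Let $\phi$ be the function with $\phi(0)=0$ and $\phi'(x)=\min\{1,x^+/(L\alpha)\}$. For $a\in A$ put
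\[
\Phi^{i,s,a}_n=\sum_{b\in A^i}\phi\big(q^i_n(s,b)-q^i_n(s,a^i)\big).
\]
Consider the following finitely many sequences, for all values of the indices:
\begin{itemize}
\item $u^i_{n+1}(s)-u^i_n(s)-\ell^i_n(s)$;
\item the increments of $q^i_n(s,b)$ and of $\min\{q^i_n(s,b),q^i_n(s,b')\}$;
\item $\alpha_n\one\{a_n\ne g_n(s_n)\}$ and $\alpha_nh_s(s_{n+1})$;
\item $\one\{g_n(s)\ne a\}\,(\Phi^{i,s,a}_{n+1}-\Phi^{i,s,a}_n)$.
\end{itemize}
Their terms are $O(\alpha)$, and a window has $O(\Lambda\alpha^{-1-\kappa})$ stages with $\kappa\le1/4$. Azuma's inequality and a union bound show that, for small $\alpha^\star$, the following holds outside an event of probability $\exp(-\alpha^{-1/2})$.
\begin{enumerate}[label=(T\arabic*)]
\item For each sequence $X_n$ in the list and each interval $J$, $\big|\sum_J(X_n-\E[X_n\mid\F_n])\big|\le\zeta$.
\end{enumerate}

We record three consequences. Given $\F_n$, we have $a_n=g_n(s_n)$ with probability at least $1-|I|\eps_n$. Therefore
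\begin{equation}\label{eq:u}
u^i_{n+1}(s)-u^i_n(s)=w_n(s)\big(f_s(u^i_n,g_n(s))-u^i_n(s)+O(\zeta)\big)+\ell^i_n(s)+e^i_n(s),
\end{equation}
where $|\sum_Je^i_n(s)|\le\zeta$ for every $J$. For the same reason,
\begin{equation}\label{eq:explo}
\sum_J\alpha_n\one\{a_n\ne g_n(s_n)\}\le|I|\sigma(J)+\zeta .
\end{equation}
Finally, multiply \eqref{eq:hit} by $\alpha_n$ and sum by parts, using that $\alpha_n$ is nonincreasing. This gives the first inequality below. A second summation by parts, with the nonincreasing weights $\eps_n$, gives the other:
\begin{equation}\label{eq:visits}
\sum_Jw_n(s)\ge\mu\tau(J)-2\zeta,\qquad \sum_J\eps_nw_n(s)\ge\mu\sigma(J)-2\zeta .
\end{equation}

\subsection{Profitable profiles are adopted}

A profile $z\in A$ is \emph{$\gamma$-profitable} at $s$ at time $n$ if $f_s(u^i_n,z)\ge u^i_n(s)+\gamma$ for every player $i$. A visit $n$ to $s$ is an \emph{opportunity} for $(s,z)$ if $z$ is $\gamma$-profitable at $s$ and
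\[
q^i_n(s,z^i)\ge u^i_n(s)-L\alpha\qquad\text{for every }i .
\]
Let $n^\dagger$ be the first later time at which $z$ is not $\gamma/2$-profitable at $s$, or the end of the window if there is none. The opportunity is \emph{seized} if $g_{n'}(s)=z$ for all $n'$ with $n+k\le n'\le n^\dagger$.

\begin{lemma}\label{lem:seize}
Given $L,\gamma,\Lambda$ there is an integer $k$ such that, with $\kappa=1/(4|I|k)$ and $\alpha^\star$ small, the following holds outside an event of probability $\frac12\exp(-\alpha^{-1/5})$.
\begin{enumerate}[label=(T\arabic*),start=2]
\item For every $(s,z)$, in every interval that contains no seized opportunity for $(s,z)$, the opportunities for $(s,z)$ have weight at most $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be an opportunity. If $n+k$ lies beyond the window, it is seized by definition, so assume otherwise. Each $f_s(u^i,z)-u^i(s)$ moves by at most $2\alpha$ per stage, hence $n^\dagger\ge n+k$. If the opportunity is not seized, its \emph{failure time} is the first $n'\ge n+k$ with $g_{n'}(s)\ne z$. For $b\ne z^i$ put
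\[
X^{i,b}_m=\big(q^i_m(s,z^i)-q^i_m(s,b)\big)/\alpha .
\]
We have $X^{i,b}_n\ge-L$, and at the failure time some $X^{i,b}$ is at most $0$.

\emph{Keeping a lead.} We use an exponential drift bound in the manner of \citet{hajek}. Let $m\in[n+k,n^\dagger)$ be a visit to $s$ before failure. Put $x_m=\alpha_m/\alpha\le1$ and $\xi=\gamma/8$. The increment of $X^{i,b}$ has absolute value at most $x_m$. Its conditional mean is at least $x_m(\gamma/2-2|I|\zeta)\ge2\xi x_m$. Since $e^y\le1+y+y^2$ for $|y|\le1$,
\[
\E\big[e^{-\xi(X^{i,b}_{m+1}-X^{i,b}_m)}\mid\F_m\big]\le1-\xi^2x_m .
\]
So $\exp(-\xi X^{i,b}+\xi^2\sum x_m)$ is a supermartingale until failure or $n^\dagger$, where the sum runs over the visits since $n+k$. Given $\F_{n+k}$, the probability of failing after such visits of weight at least $t\alpha$ is therefore at most
\begin{equation}\label{eq:lead}
\sum_{i,b}\exp\big(-\xi X^{i,b}_{n+k}-\xi^2t\big).
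\end{equation}
Taking $t=0$, we find $M=M(G,\gamma)$ such that failure has probability at most $1/2$ when all $X^{i,b}_{n+k}\ge M$. If failure does not occur at $n+k$, all $X^{i,b}_{n+k}$ are nonnegative. Hence failure after weight at least $\alpha^{3/4}$ has probability $O(\exp(-\xi^2\alpha^{-1/4}))$.

\emph{Gaining a lead.} Let $\mathbb Q$ be the law obtained by forcing the players to choose $z$ at every visit to $s$ in $[n,n+k)$. Under $\mathbb Q$, each such visit changes $X^{i,b}$ by at most $1$, with conditional mean at least $\gamma/(2\Lambda)$. By \eqref{eq:hit}, the number of these visits is at least $\mu k-1$ minus a martingale with bounded increments. By Chebyshev's inequality, for $k$ large in terms of $G,L,\gamma,\Lambda$, with $\mathbb Q$-probability at least $1/2$,
\[
X^{i,b}_{n+k}\ge\frac{\gamma\mu k}{4\Lambda}-L\ge M\qquad\text{for all }i,b .
\]
Under \eqref{eq:iql}, the profile $z$ has probability at least $(\theta\alpha^\kappa)^{|I|}$ at each visit. Given $\F_n$, the opportunity is thus seized with probability at least
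\[
p_0=\tfrac14(\theta\alpha^\kappa)^{|I|k}=\tfrac14\theta^{|I|k}\alpha^{1/4}.
\]

\emph{Repeated trials.} From a fixed time $m$, take as first trial the first opportunity. After each failure, take as next trial the first opportunity at or after the failure time. Let $K=\lceil\alpha^{-1/4}/p_0\rceil$. The probability that $K$ trials occur and all fail is at most $\exp(-\alpha^{-1/4})$. Exclude this event for all $m,s,z$, and exclude all failures after weight at least $\alpha^{3/4}$. The number of excluded events is polynomial in $1/\alpha$, which gives the stated probability.

Now take an interval that starts at $m$ and has no seized opportunity. Each of its opportunities lies between a trial and the failure time of that trial. Their weight is at most $K(k\alpha+\alpha^{3/4})$. This is at most a constant depending on $k$ times $\alpha^{1/4}$, hence at most $\zeta$.
\end{proof}

Given $\F_{m_0}$, properties (T1) and (T2) hold together with probability at least $1-\exp(-\alpha^{-1/5})$. We assume them throughout Appendix~\ref{app:det}.

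\section{Convergence on a window}\label{app:det}

\subsection{Comparison inequalities and floors}

\begin{lemma}\label{lem:comp}
Let $J=[m,m']$ and $E,\beta\ge0$. Assume that each error sequence $e_n$ or $e_n(s)$ below has sum at most $E$ on every subinterval of $J$.
\begin{enumerate}[label=(\roman*)]
\item If $x_{n+1}-x_n\le\omega_n(F-x_n)+e_n$ on $J$, with $\omega_n\in[0,1]$, then
\[
x_{m'}-F\le(x_m-F)\prod_J(1-\omega_n)+E .
\]
In particular $x_{m'}\le\max\{x_m,F\}+E$.
\item If $x_n\in\mathbb R^S$ satisfies $x_{n+1}(s)-x_n(s)\le w_n(s)\big(\delta\|x_n^+\|+\beta-x_n(s)\big)+e_n(s)$ on $J$ for all $s$, then
\[
\|x_{m'}^+\|=O\big(\beta+E+e^{-c\tau(J)}\|x_m^+\|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After unrolling the inequality, $e_n$ has coefficient $\prod_{n<l<m'}(1-\omega_l)$. These coefficients lie in $[0,1]$ and are nondecreasing in $n$. Summation by parts bounds the total error by $E$.

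(ii) Cut $J$ into pieces of duration $2/\mu$. By \eqref{eq:visits}, the visits to each state have weight at least $1$ in each full piece. Let $Y_l$ be the maximum of $\|x_n^+\|$ from the end of the $l$-th piece on. Part (i) with $F=\delta Y_0+\beta$ gives $Y_0\le\|x_m^+\|+(\beta+E)/(1-\delta)$. With $F=\delta Y_l+\beta$ it gives $Y_{l+1}\le(\delta+(1-\delta)/e)Y_l+\beta+E$. Iterating proves the claim.
\end{proof}

We also apply this lemma to $-x$ to obtain lower bounds, and we take $c\le\mu$.

The \emph{floor} $B^i_n(s)$ is the second largest entry of $q^i_n(s,\cdot)$, counted with multiplicity. Player $i$ \emph{switches} at $s$ at stage $n$ if $g^i_{n+1}(s)\ne g^i_n(s)$. The \emph{cost} of an interval is
\[
\Gamma(J)=\sum_J\Big(\sum_{i,s}\ell^i_n(s)+\alpha_n\one\{a_n\ne g_n(s_n)\}\Big).
\]

\begin{lemma}\label{lem:floor}
Let $J=[m,m']$.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma(J)=O(1+\sigma(J))$.
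\item Each floor has total variation at most $\Gamma(J)$ on $J$, and it increases by at most $O(\zeta(1+\tau(J)))$. Both bounds also apply to the movement of an entry during the stages of $J$ at which it is not greedy.
\item If $i$ switches at $s$ at a stage $n$ of $J$, then $u^i_n(s)\le B^i_n(s)+\alpha$. Consequently $u^i_{n'}(s)\ge u^i_n(s)-\alpha-\Gamma(J)$ for all $n'\in J$.
\item For all players $i,j$ and all $n\in J$,
\[
\|u^i_n-u^j_n\|=O\big(\Gamma(J)+\zeta+e^{-c\tau([m,n])}\|u^i_m-u^j_m\|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $\sum_bq^i_n(s,b)-u^i_n(s)$, which lies in $[0,|A^i|]$. When $i$ plays its greedy action at $s$, this quantity decreases by exactly $\ell^i_n(s)$, and the floor decreases by an amount in $[0,\ell^i_n(s)]$. When $i$ plays another action, each of the two moves by at most $\alpha_n$. With \eqref{eq:explo} and $\sigma\le\zeta\tau$, this proves (i) and (ii).

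At most one entry of player $i$ moves at a stage, by at most $\alpha$. This gives the first claim of (iii). The second follows from $u^i\ge B^i$ and (ii).

For (iv), subtract the equations \eqref{eq:u} of $i$ and $j$. They contain the same weights and the same profile, and $f_s(u^i,a)-f_s(u^j,a)\le\delta\|(u^i-u^j)^+\|$. Apply Lemma~\ref{lem:comp}(ii).
\end{proof}

\subsection{Convergence of continuation payoffs when the cost is small}

\begin{lemma}\label{lem:rest}
For every $\eta\in(0,\Delta]$ there are $\gamma\in(0,\Delta/2]$ and $T,\lambda_1>0$ such that, for small $\zeta$, every interval $J$ with $\tau(J)\ge T$ and $\Gamma(J)\le\lambda_1$ contains a rest time.
\end{lemma}

\begin{proof}
Let $\gamma=(1-\delta)\eta/4$. Let $t\ge4/\mu$ and put $\omega=\lambda_1+\zeta+e^{-ct}$. We take $t$ large and $\lambda_1,\zeta$ small, so that $\omega/\gamma$ is as small as needed below. Choose an integer $j\ge1$ with $\delta^j\le e^{-ct}$, and put $K=2j+1$ and $T=t(1+K^{|S|+1})$. Discard an initial part of $J$ of duration $t$. On the rest, all $u^i_n$ are within $O(\omega)$ of $U_n:=u^1_n$ by Lemma~\ref{lem:floor}(iv).

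\emph{Choice of a subinterval.} Cut the remaining interval into $K$ pieces of equal duration. Suppose that some state has a switch in the interval but none in one of the pieces. Then replace the interval by that piece and start again. Each replacement increases the number of states without switches, so there are at most $|S|$ replacements. We obtain an interval $J_0$ made of $K$ pieces of duration at least $t$. Each state either has no switch in $J_0$ or has one in every piece.

\emph{Contraction of the oscillation.} Let $J_l$ be $J_0$ without its first $l$ and last $l$ pieces. Let $o_l$ be the largest oscillation of a coordinate of $U$ on $J_l$. We claim that
\begin{equation}\label{eq:osc}
o_{l+1}\le\delta o_l+O(\omega)\qquad(0\le l<j).
\end{equation}
For a fixed state $s$ and profile $z$, the number $f_s(U_n,z)$ stays during $J_l$ in an interval $[F_-,F_+]$ of length at most $\delta o_l$.

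If $s$ has no switch, let $z$ be its greedy profile. By \eqref{eq:u}, \eqref{eq:visits} and Lemma~\ref{lem:comp}(i), $U_n(s)$ is within $O(\omega)$ of $[F_-,F_+]$ after the first piece of $J_l$.

If $s$ has a switch in every piece, let $n\in J_{l+1}$. There are consecutive switching stages $n'<n\le n''$ in $J_l$, and the greedy profile at $s$ is a constant $z$ on $[n'+1,n'']$. Let $\underline U=\min_{J_0}U(s)$. By Lemma~\ref{lem:floor}(iii), both $U_{n'}(s)$ and $U_{n''}(s)$ are at most $\underline U+O(\omega)$. Lemma~\ref{lem:comp}(i), applied before and after $n$, gives
\[
U_n(s)\le\max\{\underline U,F_+\}+O(\omega),\qquad \min\{U_n(s),F_-\}\le\underline U+O(\omega).
\]
Together these imply $U_n(s)\le\underline U+\delta o_l+O(\omega)$. This proves \eqref{eq:osc}.

Hence $o_j=O(\omega)$. On the central piece $J_j$, all $u^i_n$ are within $O(\omega)$ of one vector $y$.

\emph{The vector $y$ is nearly the value of a pure profile.} Fix $s$. A profile $z$ with $D_s(y,z)\ge2\gamma$ is $\gamma$-profitable throughout $J_j$. So every visit at which it is greedy is an opportunity. No opportunity for it in the first half of $J_j$ is seized. Otherwise $z$ would stay greedy during the second half, apart from $k$ stages, and by \eqref{eq:u} and \eqref{eq:visits} the number $U(s)$ would rise by at least $\gamma/2$. By (T2), the visits in the first half with $D_s(y,g_n(s))\ge2\gamma$ thus have weight $O(\zeta)$.

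Let $W\ge1$ be the weight of all visits to $s$ in the first half. Summing \eqref{eq:u} over it gives $\sum w_n(s)D_s(y,g_n(s))\ge-O(\omega)W$. If every visit had $|D_s(y,g_n(s))|\ge2\gamma$, this sum would be at most $-2\gamma W+O(\zeta)$, a contradiction. So some profile $\pi_s$ with $|D_s(y,\pi_s)|<2\gamma$ is greedy at $s$ at some time of $J_j$.

These profiles define $\pi$, and $\|y-v^\pi\|\le2\gamma/(1-\delta)=\eta/2$. The entry $q^i(s,\pi^i_s)$ is at least $y_s-O(\omega)$ at the last time of $J_j$ at which it is greedy. By Lemma~\ref{lem:floor}(ii) it moves by $O(\omega)$ afterwards. The end of $J_j$ is therefore a rest time for $\pi$.
\end{proof}

\begin{lemma}\label{lem:confine}
Let $\lambda$ be small in terms of $G$, and let $\zeta\le\eta\le\lambda$. Let $m<m'$ be rest times for profiles with the same value $v$, with $\Gamma([m,m'])\le\lambda$. Then $\|u^i_n-v\|=O(\lambda)$ for all $i$ and all $n\in[m,m']$.
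\end{lemma}

\begin{proof}
By Lemma~\ref{lem:floor}(iv), the vectors $u^i_n$ of different players are within $O(\lambda)$ of each other.

\emph{Lower bound.} Let $m$ be a rest time for $\pi$, and let $Y$ be the maximum of $(v_s-u^i_n(s))^+$ over $i$, $s$ and $n\in[m,m']$. Fix $s$. Up to the first time at which $g_n(s)\ne\pi_s$, Lemma~\ref{lem:comp}(i) and \eqref{eq:u} give $u^i_n(s)\ge v_s-\delta Y-O(\lambda)$ for all $i$. If this first time is $m$, some player $j$ has $B^j_m(s)\ge q^j_m(s,\pi^j_s)\ge v_s-\eta$. If it is later, some player $j$ has just switched. In both cases Lemma~\ref{lem:floor}(ii)--(iii) keeps $u^j(s)$ above $v_s-\delta Y-O(\lambda)$ until $m'$. The same bound then holds for all players. Thus $Y\le\delta Y+O(\lambda)$, and $Y=O(\lambda)$.

\emph{Upper bound.} Take $d=O(\lambda)$ with $d>\eta$ such that on $[m,m']$ we have $\|u^i-u^j\|\le d$, $u^i\ge v-d$ and $B^i\le v+d$. Put $U=u^1$, and let $Y'=U_n(s)-v_s$ be maximal over $s$ and $n$. Suppose that $Y'>3d$. Let $n'<n<n''$ be the nearest times at which $U(s)\le v_s+3d$. They exist because $m$ and $m'$ are rest times. Strictly between them, every $u^i(s)$ exceeds its floor by more than $\alpha$. So the greedy profile at $s$ is a constant $z$ on $[n'+1,n'']$.

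If $D_s(v,z)\le0$, Lemma~\ref{lem:comp}(i) on $[n'+1,n]$ gives $Y'\le\delta Y'+O(\lambda)$. If $z$ is good, the same lemma on $[n,n'']$ gives
\[
3d\ge U_{n''}(s)-v_s\ge\min\{Y',\Delta-d\}-O(\zeta).
\]
Since $\lambda$ is small, this forces $Y'\le3d+O(\zeta)$. In both cases $Y'=O(\lambda)$.
\end{proof}

\subsection{The tables settle}

\begin{lemma}\label{lem:settle}
There is $\nu\in(0,\Delta/2]$, depending on $G$ only, such that for small $\eta$ and $\zeta$ every interval of exploration length $1$ contains a settled time.
\end{lemma}

\begin{proof}
Let $\lambda$ be a small constant, fixed below. The interval has cost $O(1)$ by Lemma~\ref{lem:floor}(i). Cut it into $O(1/\lambda)$ parts of equal exploration length, so that one part has cost at most $\lambda$. Cut that part into $2|\V|+1$ pieces of equal exploration length $\sigma_1$. The number $\sigma_1$ depends only on $G$ and $\lambda$.

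Each piece has duration at least $\sigma_1/\zeta$. For small $\zeta$ it contains more than $\lambda/\lambda_1$ disjoint intervals of duration $T$, so it contains a rest time by Lemma~\ref{lem:rest}. Choose one in each odd-numbered piece. Two of them, $m<m'$, correspond to the same value $v$. Put $J=[m,m']$ and $\bar\sigma=\sigma(J)\in[\sigma_1,1]$. By Lemma~\ref{lem:confine}, $\|u^i_n-v\|=O(\lambda)$ on $J$.

\emph{The greedy profile is mostly in $Z_s(v)$.} Fix $s$. A good profile is $\Delta/2$-profitable throughout $J$. Before its first seized opportunity, it is greedy at visits of weight at most $\zeta$, by (T2). Afterwards it stays greedy, and \eqref{eq:u} bounds the weight of the remaining visits by $O(1)$, since $u^i(s)\le1$.

Summing \eqref{eq:u} over $[m,n]$ gives $\sum w_l(s)D_s(v,g_l(s))\ge-O(1)-O(\lambda)\tau([m,n])$. So the visits in $[m,n]$ with a bad greedy profile have weight $O(1)+O(\lambda)\tau([m,n])$. This holds for every $n\in J$. Summation by parts then yields
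\begin{equation}\label{eq:mostly}
\sum_J\eps_nw_n(s)\one\{g_n(s)\notin Z_s(v)\}\le O(\zeta)+O(\lambda)\bar\sigma .
\end{equation}

\emph{Bad alternatives fall.} Let $m'$ be a rest time for $\pi$, and let $b$ be a bad alternative to $\pi$ of player $i$ at $s$. Put
\[
M_n=\min\{q^i_n(s,b),\,q^i_n(s,\pi^i_s)\}.
\]
At each stage we can choose $x\in\{b,\pi^i_s\}$ that attains this minimum and differs from $g^i_n(s)$. The increment of $M_n$ is at most that of $q^i_n(s,x)$, and at a visit to $s$ the action $x$ is played with probability $\eps_n/|A^i|$.

If $g_n(s)\in Z_s(v)$, the profile $(x,g^{-i}_n(s))$ is bad. Indeed, if $Z_s(v)=\{\pi_s\}$ then $x=b$, and otherwise regularity applies. For small $\lambda$ we obtain
\[
\E[M_{n+1}-M_n\mid\F_n]\le\frac{\eps_nw_n(s)}{|A^i|}\Big(v_s-\frac\Delta2-M_n\Big)+2\eps_nw_n(s)\one\{g_n(s)\notin Z_s(v)\}.
\]
We have $M_m\le v_s+\eta$. By (T1), \eqref{eq:visits}, \eqref{eq:mostly} and Lemma~\ref{lem:comp}(i),
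\[
M_{m'}\le v_s-\frac\Delta2\big(1-e^{-\theta\mu\bar\sigma}\big)+O(\lambda)\bar\sigma+O(\eta)
\le v_s-\Big(\frac{\Delta\theta\mu}4-O(\lambda)\Big)\bar\sigma+O(\eta).
\]
Fix $\lambda$ so that the bracket is at least $\Delta\theta\mu/8$, and put $\nu=\Delta\theta\mu\sigma_1/16$. For small $\eta$ we get $M_{m'}\le v_s-\nu$. Since $q^i_{m'}(s,\pi^i_s)\ge v_s-\eta>v_s-\nu$, the minimum is attained by $b$. So $m'$ is settled for $\pi$.
\end{proof}

\subsection{Policy improvement}

Let $m$ be settled for $\pi$, and put $v=v^\pi$. A time $n$ is \emph{calm} if $\|u^i_n-v\|\le\Delta/10$ for all $i$ and no bad alternative to $\pi$ is greedy. Let $\bar m$ be the first time after $m$ that is not calm, or the end of the window. At calm times good profiles are $4\Delta/5$-profitable, and bad profiles $z$ satisfy $f_s(u^i_n,z)-u^i_n(s)\le-4\Delta/5$.

Let $n_s$ be the first seized opportunity at $s$ for a good profile in $[m,\bar m)$, and let $n_s=\bar m$ if there is none. That good profile is greedy at $s$ on $[n_s+k,\bar m]$. Call a visit to $s$ \emph{off} if $g_n(s)\ne\pi_s$. The next lemma shows that miscoordination has little total weight, however long the interval is.

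\begin{lemma}\label{lem:off}
If $L$ is large in terms of $G$, the off visits to $s$ in $[m,n_s)$ have weight $O(\eta)$. The lifts at $s$ over this interval also sum to $O(\eta)$.
\end{lemma}

\begin{proof}
Let $W$ be the weight of these off visits. If $W>0$, there is a good alternative at $s$. By regularity $Z_s(v)=\{\pi_s\}$, so the greedy profile at an off visit is good or bad. Say that player $j$ is \emph{far} if $u^j_n(s)-q^j_n(s,\pi^j_s)>L\alpha$. Let $W_j$ be the weight of the off visits at which the greedy profile is bad and $j$ is far.

An off visit with a good greedy profile is an opportunity for that profile. An off visit with no far player is also an opportunity for a good profile. Indeed, some player $i$ has a greedy action $b\ne\pi^i_s$. It is a good alternative because the time is calm, and the visit is an opportunity for $(b,\pi^{-i}_s)$. By (T2), visits of these two kinds have weight at most $|A|\zeta$, so
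\begin{equation}\label{eq:W}
W\le|A|\zeta+\sum_jW_j .
\end{equation}

Call \emph{exit} a visit that is not off and after which some $\pi^j_s$ is no longer a maximizer. The next visit to $s$ after an exit is off. Since $\alpha_n$ is nonincreasing, the differences between the step sizes of exits and those of the next visits sum to at most $\alpha$. So exits have weight at most $W+2\alpha$. Lifts occur only at off visits and exits. The second claim therefore follows from the first.

Fix $j$ and write $\Phi_n=\Phi^{j,s,\pi_s}_n$. We have $\Phi_n\ge0$ and $\Phi_m=O(\eta)$, and $\Phi$ changes only at visits to $s$, by $O(\alpha_n)$. If $\pi^j_s$ is greedy, then $\Phi_n=0$ and $\Phi_{n+1}=O(\alpha_n/L)$. At a visit that is neither off nor an exit, $\Phi_n=\Phi_{n+1}=0$.

Consider now an off visit with a bad greedy profile and $b=g^j_n(s)\ne\pi^j_s$. When all players act greedily, only the term of $\Phi$ indexed by $b$ changes, and $q^j(s,b)$ has mean increment at most $-4\Delta\alpha_n/5$. The derivative $\phi'$ is nonnegative, is $1/(L\alpha)$-Lipschitz, and equals $1$ at this term when $j$ is far. So at every off visit with a bad greedy profile,
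\[
\E[\Phi_{n+1}-\Phi_n\mid\F_n]\le\alpha_n\Big(-\frac\Delta2\one\{j\text{ is far}\}+O(1/L+\zeta)\Big).
\]
Off visits with a good greedy profile contribute $O(\zeta)$ in total, and exits contribute $O((W+\alpha)/L)$. Summing over $[m,n_s]$ and using (T1) gives
\[
W_j\le O(\eta)+O(1/L+\zeta)\,W ,
\]
with constants that do not depend on $L$. For large $L$ and small $\zeta$, \eqref{eq:W} then gives $W=O(\eta)$.
\end{proof}

\begin{lemma}\label{lem:improve}
Let $m$ be settled for $\pi$, and suppose that $\sigma([m,m_1])\ge C_0+1$.
\begin{enumerate}[label=(\roman*)]
\item If $\pi$ is an equilibrium, then $g_n=\pi$ on $[m,m_1]$ and $m_1$ is settled for $\pi$.
\item Otherwise, within exploration length $C_0+1$ there is a time that is settled for a profile $\pi'$ with $v^{\pi'}_s>v^\pi_s$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: before an opportunity is seized.} Let $n^\star=\min_sn_s$. By Lemma~\ref{lem:off}, on $[m,n^\star]$ we may replace $g_n(s)$ by $\pi_s$ in \eqref{eq:u} and drop the lifts, with errors of total size $O(\eta)$. Lemma~\ref{lem:comp}(ii) gives $\|u^i_n-v\|=O(\eta)$ on $[m,n^\star]$.

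Let $b$ be an alternative of player $i$ at $s$, and put $F=f_s(v,(b,\pi^{-i}_s))$. At a visit that is not off, the mean increment of $q^i_n(s,b)$ is
\[
\frac{\eps_n\alpha_n}{|A^i|}\big(F+O(\eta)-q^i_n(s,b)\big).
\]
The off visits contribute $O(\eta)$ in total. By (T1), \eqref{eq:visits} and Lemma~\ref{lem:comp}(i) in both directions, for $n\in[m,n^\star]$,
\begin{equation}\label{eq:alt}
q^i_n(s,b)=F+\Pi_n\big(q^i_m(s,b)-F\big)+O(\eta),\qquad 0\le\Pi_n\le\min\{1,e^{-\theta\mu\sigma([m,n])+2\zeta}\}.
\end{equation}
In particular, bad alternatives stay below $v_s-\nu+O(\eta)$. Hence $n^\star$ itself is calm, so it is a seized opportunity or the end of the window. Moreover, once $\sigma([m,n])\ge C_0$, each alternative is within $\Delta/2$ of its number $F$.

Suppose that $\pi$ is an equilibrium. All alternatives are bad, so they stay more than $L\alpha$ below the top and no good profile has an opportunity. Thus $n^\star=m_1$, and $g_n=\pi$ throughout, with no lifts. Lemma~\ref{lem:comp}(ii) now gives $\|u^i_{m_1}-v\|=O(\zeta+e^{-c/\zeta})\le\eta$. At $m_1$ all alternatives are at most $v_s-\Delta/2\le v_s-\nu$. This proves (i).

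Suppose from now on that $\pi$ is not an equilibrium. If $\sigma([m,n^\star])\ge C_0$, a good alternative would be at least $v_s+\Delta/2$ at time $n^\star$. This contradicts $\|u^i_{n^\star}-v\|=O(\eta)$. So $\sigma([m,n^\star])<C_0$, and $n^\star$ is a seized opportunity for a good profile $z$ at some state $s^\star$.

\emph{Step 2: the gain spreads to all states.} Let $J=[n^\star,n']$ have duration $t_1=\nu/10$. On $J$ each $u^i(s)$ moves by at most $t_1$, and non-greedy entries move by $O(\zeta)$. Hence all times in $J$ are calm. By Lemma~\ref{lem:off} and the definition of $n_s$, the visits to $s$ in $J$ at which the greedy profile is neither $\pi_s$ nor good have weight $O(\eta)$. At $s^\star$ the greedy profile is $z$ from time $n^\star+k$ on.

At a calm time, a good profile $a$ satisfies $f_s(u^i_n,a)\ge f_s(u^i_n,\pi_s)+\Delta/2$. So by \eqref{eq:u} the vector $x_n=u^i_n-v$ satisfies on $J$
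\[
x_{n+1}(s)-x_n(s)\ge w_n(s)\Big(\delta\sum_{s'}P_{ss'}(\pi_s)x_n(s')+\frac\Delta2\one\{s=s^\star\}-x_n(s)\Big)-e_n(s),
\]
where the errors sum to at most $O(\eta)$ on every subinterval. Lemma~\ref{lem:comp}(ii) gives $x_n\ge-O(\eta)$ on $J$.

Cut $J$ into $|S|+1$ pieces of equal duration. In each piece, the visits to each state have weight at least $t_2=\mu t_1/(2|S|+2)$. Put $\vartheta=1-e^{-t_2}$. Suppose that $s^\star$ can be reached from $s$ in $l$ steps under $\pi$. By induction on $l$, Lemma~\ref{lem:comp}(i) gives
\[
x_n(s)\ge\frac\Delta2\,\vartheta\,(\vartheta\delta p)^l-O(\eta)
\]
from the end of piece $l+1$ on. By ergodicity, every state has such an $l\le|S|-1$. On the last piece we therefore have $u^i_n\ge v+c_1-O(\eta)$ for all $i$, where $c_1=\frac\Delta2(\vartheta\delta p)^{|S|}$.

The floors were at most $v_s+O(\eta)$ at $n^\star$, and they rise by $O(\zeta)$ on $J$. By Lemma~\ref{lem:floor}(iii) there is no switch in the last piece, so the greedy profile there is a constant $\pi'$. Since $t_2$ is much larger than $\eta$, each $\pi'_s$ is $\pi_s$ or good, and $\pi'_{s^\star}=z$. Put $v'=v^{\pi'}$ and let $P'$ be the transition matrix of $\pi'$. Then
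\[
v'-v=\sum_{l\ge0}(\delta P')^l\big(D_s(v,\pi'_s)\big)_{s\in S}.
\]
By irreducibility this vector is positive at every state. Hence $v'_s\ge v_s+\Delta$ for all $s$.

\emph{Step 3: the new profile is evaluated.} Let $y=v+\frac{c_1}2(v'-v)$. Then $y\le u^i_{n'}$ for all $i$, and
\[
D_s(y,\pi'_s)=(1-c_1/2)\,D_s(v,\pi'_s)\ge0 .
\]
As long as $\pi'$ is greedy, Lemma~\ref{lem:comp}(ii) applied to $y-u^i$ gives
\[
u^i_n\ge y-O(\zeta)\ge v+c_1\Delta/2-O(\zeta).
\]
Let $[n',n'']$ have duration $T'$, a large multiple of $\log(1/\eta)$, and take $\zeta$ so small that $\zeta T'\le\eta$. On this interval the floors stay below $v_s+O(\eta)$. By induction on the stage and Lemma~\ref{lem:floor}(iii), there is no switch, and hence no lift.

Lemma~\ref{lem:comp}(ii) then gives $\|u^i_{n''}-v'\|=O(\zeta+e^{-cT'})\le\eta$. All non-greedy entries are at most $v_s+O(\eta)\le v'_s-\nu$. So $n''$ is settled for $\pi'$. Finally $\sigma([n^\star,n''])\le\zeta(t_1+T')\le1$, which proves (ii).
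\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Assume (T1) and (T2). By Lemma~\ref{lem:settle}, a settled time occurs within exploration length $1$. Each application of Lemma~\ref{lem:improve}(ii) uses exploration length at most $C_0+1$ and strictly increases the value. So there are at most $|\V|-1$ applications. We reach a time that is settled for an equilibrium while exploration length at least $C_0+1$ remains. Lemma~\ref{lem:improve}(i) then gives the first claim. Applied at $m_0$, it gives the second.
\end{proof}

\section{Proofs of the main theorems}\label{app:main}

Let $\eps^\star$ be as in Theorem~\ref{thm:window}, and let $\kappa$ be its constant for $\Lambda=2$. Say that a window \emph{fails} if one of the two conclusions of that theorem does not hold.

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Take $C=C^\star+1$ and the constant $\alpha^\star$ for $\Lambda=2$. Every interval of $\lceil C^\star/(\alpha\eps)\rceil$ stages is a window. For (i), use the window that ends at $n$. For (ii), cut time into consecutive windows. At most $\exp(\alpha^{-1/6})$ of them are needed. The probability that one of them fails is at most $\exp(\alpha^{-1/6}-\alpha^{-1/5})$, which is at most $\exp(-\alpha^{-1/6})$ after decreasing $\alpha^\star$ if necessary.
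\end{proof}

\begin{lemma}\label{lem:eval}
Assume \eqref{eq:H} and let $\pi$ be an equilibrium. Let the tables be updated as in \eqref{eq:iql}, but let the actions be drawn with some $\F_n$-measurable profile $\tilde g_n$ in place of $g_n$. Put $q^{i,\pi}(s,b)=f_s(v^\pi,(b,\pi^{-i}_s))$. Almost surely on the event that $\tilde g_n=\pi$ for all large $n$,
\[
\limsup_n\|q^i_n-q^{i,\pi}\|=O(\lim_n\eps_n).
\]
\end{lemma}

\begin{proof}
Since $\sum\alpha_n^2<\infty$, the martingale parts of the entries and of $\sum\alpha_nh_s(s_{n+1})$ converge almost surely. Since $\sum\alpha_n\eps_n=\infty$, the argument for \eqref{eq:visits} gives $\sum\eps_nw_n(s)=\infty$ for every $s$.

As $\pi$ is an equilibrium, $\max_bq^{i,\pi}(s,b)=v^\pi_s$, so $\|u^i_n-v^\pi\|\le\|q^i_n-q^{i,\pi}\|$. When $\tilde g_n=\pi$, the mean increment of $q^i_n(s,b)$ thus has the form $\omega_n(F_n-q^i_n(s,b))$, with
\[
\omega_n\ge\theta\eps_nw_n(s),\qquad |F_n-q^{i,\pi}(s,b)|\le\delta\|q^i_n-q^{i,\pi}\|+O(\eps_n).
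\]
By Lemma~\ref{lem:comp}(i), the upper limit $Y$ in the statement satisfies $Y\le\delta Y+O(\lim_n\eps_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that, for some $\Lambda$, every large $m$ is the start of a window that ends by time $\Lambda m$.

If $\rho<1$, take $\Lambda=2$. The exploration length of $[m,2m]$ is at least of order $m^{(1-\kappa)(1-\rho)}$, so it tends to infinity. On this interval $\alpha_n\ge\alpha_m/2$. Also $\eps_n\ge\alpha_m^\kappa$ for large $m$, because $\rho>1-\rho$.

If $\rho=1$, then $\eps_n$ is bounded below. Choose an integer $\Lambda$ such that $\sigma([m,\Lambda m])\ge C^\star$ for all large $m$. On this interval $\alpha_n\ge\alpha_m/\Lambda$, and $\eps_n$ exceeds any fixed positive power of $\alpha_m$ for large $m$. The constant $\eps^\star$ does not depend on $\Lambda$, so the claim holds in this case too.

(i) For large $n$, cut $[\lfloor n/\Lambda\rfloor,\infty)$ into consecutive windows. The first one ends by time $n$. If none fails, the greedy profile equals one equilibrium from time $n$ on. Since $\rho/5>1/10$, the probability of a failure is at most
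\[
\sum_{m\ge\lfloor n/\Lambda\rfloor}\exp(-\alpha_m^{-1/5})\le\exp(-n^{1/10})
\]
for large $n$. Letting $n\to\infty$ gives the almost sure statement.

(ii) Apply Lemma~\ref{lem:eval} with $\tilde g_n=g_n$ to each of the finitely many equilibria.

(iii) Fix an equilibrium $\pi$, and let $\mathbb Q$ be the law of the process of Lemma~\ref{lem:eval} with $\tilde g_n=\pi$ for all $n$. Recall that $\eps^\star$ is small in terms of $\eta$ and that $\nu\le\Delta/2$. By that lemma, every large $m$ is settled for $\pi$ with $\mathbb Q$-probability at least $1/2$. Under \eqref{eq:iql} every action has positive probability at every stage. So on $\F_m$ the law $\mathbb Q$ is absolutely continuous with respect to the law of \eqref{eq:iql}. Hence $m$ is settled for $\pi$ with positive probability under \eqref{eq:iql} as well. For large $m$, given $\F_m$, none of the consecutive windows starting from $m$ fails with probability at least $1/2$. On the intersection of these two events, $g_n=\pi$ for all $n\ge m$.
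\end{proof}

\end{document}
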